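\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Mgn}{\mathcal{M}_{g,n}}
\newcommand{\Mbargn}{\overline{\mathcal{M}}_{g,n}}
\newcommand{\Jbar}{\overline{\mathcal{J}}_{g,n}}
\newcommand{\Dgn}{\mathbb{D}_{g,n}}
\newcommand{\TF}{\mathrm{TF}^{\chi}_{g,n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
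\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\step}[2]{\par\smallskip\noindent\underline{Step #1:} \emph{#2}\par\nopagebreak\smallskip}

\begin{document}

\title{A short proof of the classification of compactified universal Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fava, Pagani and Viviani proved that the modular compactifications of the universal Jacobian over $\Mbargn$ correspond to V-functions. Their argument rests on two earlier papers, which construct V-compactified Jacobians and classify the smoothable compactified Jacobians of every nodal curve. We give a direct proof that uses neither paper. It covers the fine and the non-fine case, in any characteristic. The classification needs computations only on curves with two or three components, and properness follows from a volume count in a real torus.
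\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix $g,n\geq 0$ with $2g-2+n>0$ and an integer $\chi$. We work over $\Spec\ZZ$ or over a field. Let $\TF$ be the stack of pairs $(X,I)$, where $X\in\Mbargn$ and $I$ is a rank-$1$ torsion-free sheaf on $X$ of Euler characteristic $\chi$. Its restriction to $\Mgn$ is the universal Jacobian stack $\J^\chi_{g,n}$.

Following \cite{FPV3}, a \textbf{compactified universal Jacobian stack} of characteristic $\chi$ is a non-empty open substack $\U\subseteq\TF$ with a relative good moduli space $U$ that is proper over $\Mbargn$. It is \emph{fine} if $\U\to U$ is a $\Gm$-gerbe. This note gives a short proof of the theorem of Fava, Pagani and Viviani that lists all such stacks.

\subsection*{History}

The first example is Caporaso's \cite{Cap}. Kass--Pagani \cite{KP} and Melo \cite{Mel} obtained many more from polarizations, extending work of Oda--Seshadri \cite{OS} and Esteves \cite{Est}. Fava \cite{Fav} classified the fine ones, using results of Pagani--Tommasi \cite{PT} and Viviani \cite{Viv1}. The full classification is \cite[Thm.~A]{FPV3}. Viviani \cite{Viv2} has since shown that the examples that do not come from a polarization are not relatively projective.

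The only earlier proof we know is the one in \cite{FPV3}. It takes the existence of the compactifications from \cite{FPV1}, where limits are found by generalizing an algorithm of Esteves. For the converse it applies \cite{FPV2} to each fibre. That paper splits a compactified Jacobian of an arbitrary nodal curve into orbits of the generalized Jacobian. It then compares three combinatorial structures: generalized break divisor sets, PT-assignments and V-stability conditions. A further theorem of \cite{FPV1} passes from the fibres to the family.

\subsection*{The result}

A subcurve $Y$ of a stable curve $X$ is \emph{biconnected} if $Y$ and its complement $Y^c$ are non-empty and connected. Its \emph{type} $(e;h,A)$ records the number of nodes joining it to $Y^c$, its genus and its markings. The types form a finite set $\Dgn$, on which taking complements gives an involution $x\mapsto x^c$. A \emph{triangle} is a partition of the components of a stable curve into three biconnected subcurves, that is, into three connected subcurves that meet pairwise. We use the same word for the resulting triple of types.

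Given a function $\sigma\colon\Dgn\to\ZZ$, a type $x$ and a triangle $\Delta=[x_1,x_2,x_3]$, put
\[
\eps(x):=\sigma(x)+\sigma(x^c)-\chi,\qquad s(\Delta):=\sigma(x_1)+\sigma(x_2)+\sigma(x_3)-\chi .
\]
Call $x$ \emph{degenerate} if $\eps(x)=0$. The function $\sigma$ is a \textbf{V-function} of characteristic $\chi$ if:
\begin{enumerate}
\item[(V1)] $\eps(x)\in\{0,1\}$ for every $x$;
\item[(V2)] every triangle has either no degenerate member and $s\in\{1,2\}$, or exactly one and $s=1$, or three and $s=0$.
\end{enumerate}
It is \emph{general} if no type is degenerate. The V-functions of characteristic $\chi$ form a poset $\Sigma^\chi_{g,n}$ under the pointwise order. We write $\sigma(Y)$ and $\eps(Y)$ for the values on the type of $Y$, and $I_Y$ for $I|_Y$ modulo torsion.

\begin{theoremalpha}[Fava--Pagani--Viviani; see Theorems \ref{T:exist} and \ref{T:class}]\label{T:A}
For every $\chi\in\ZZ$, the assignment
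\[
\sigma\longmapsto \Jbar(\sigma):=\{(X,I)\in\TF:\ \chi(I_Y)\geq\sigma(Y)\text{ for all biconnected }Y\subset X\}
\]
is an anti-isomorphism from $\Sigma^\chi_{g,n}$ onto the poset of compactified universal Jacobian stacks of characteristic $\chi$, ordered by inclusion. The stack $\Jbar(\sigma)$ is fine exactly when $\sigma$ is general.
\end{theoremalpha}

Taking the disjoint union over $\chi$ gives the statement of \cite{FPV3}. Our proof has three ingredients.

\begin{enumerate}[(1)]
\item Given $\U$, we \emph{define} $\sigma(x)$ as the least value of $\chi(I_Y)$ with $I\in\U$ and $Y$ of type $x$. Then $\U\subseteq\Jbar(\sigma)$ holds for free. Equality comes from the generic two-component curves, and (V1) and (V2) are then read off curves with at most three components. This replaces \cite{FPV2} and the passage from fibres to families. We do not even need to know in advance that $\U$ is invariant under the generalized Jacobians.
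\item One numerical identity reduces both $\Theta$-reductivity and S-completeness to closure under an elementary operation on sheaves (Proposition \ref{P:fill}). This serves both directions of the theorem.
\item Limits are found without an algorithm. Each spanning tree of the dual graph gives a box of semistable points in a real torus. The boxes are disjoint and have the right total volume, so their closures cover the torus.
\end{enumerate}

Besides standard facts on stable curves, their sheaves and good moduli spaces \cite{Alp}, we quote only the general criteria recalled in Section \ref{S:gms}. The main one is the existence theorem of Alper, Halpern-Leistner and Heinloth \cite{AHLH}, on which the original proof also depends.

Several ideas are borrowed. Applying \cite{AHLH} to $\Jbar(\sigma)$ by showing that certain associated graded sheaves are semistable is the strategy of \cite{FPV1}. Zhang \cite{Zha} uses the same criteria to classify open substacks of $\Gm$-quotients. Restricting stability conditions to spanning subgraphs and trees is central in \cite{PT,Viv1,FPV2}. Tilings attached to compactified Jacobians go back to \cite{OS}; see also \cite{CPS,Viv1}. Our volume count is the geometric proof of Kirchhoff's theorem by An, Baker, Kuperberg and Shokrieh \cite{ABKS}, run backwards. Breaking ties with a chosen component is Esteves' quasistability \cite{Est}, and comparing two limits by a non-zero map is an argument familiar from Langton \cite{Lan}.

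\subsection*{An open question}

The papers \cite{FPV1,FPV2} prove more than Theorem \ref{T:A} requires: the first treats all reduced curves, and the second treats one fixed nodal curve. We do not recover those results. Can the classification of \cite{FPV2} be proved in a similar way? Our argument uses partial smoothings, about which its hypothesis gives no direct information.

\subsection*{Outline of the paper}

Section \ref{S:gms} translates the criteria of \cite{AHLH} for open substacks of $\TF$. Section \ref{S:exist} shows that every V-function gives a compactified universal Jacobian. Section \ref{S:class} proves the converse and deduces Theorem \ref{T:A}.

\section*{Notation}

Let $X$ be a stable curve over an algebraically closed field, and let $G=(V,E)$ be its dual graph with the loops deleted. Subcurves are identified with subsets of $V$, and \emph{all set operations refer to subsets of $V$}. Let $\delta(Y)$ be the set of oriented edges from $Y$ to $Y^c$.

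Unless qualified, a \emph{sheaf} on $X$ is a rank-$1$ torsion-free sheaf of Euler characteristic $\chi$. Such a sheaf $I$ is the push-forward of a line bundle from the partial normalization at the nodes where $I$ is not free. Equivalently, it is a line bundle tensored with the ideal of those nodes. The group $\Aut(I)$ is a torus, with one factor for each connected component of that partial normalization.

Put $\chi_I(Y):=\chi(I_Y)$. For disjoint $Y$ and $Z$, let $\nu_I(Y,Z)$ be the number of edges between them at which $I$ is free. Then
\begin{equation}\label{E:add}
\chi_I(Y\cup Z)=\chi_I(Y)+\chi_I(Z)-\nu_I(Y,Z).
\end{equation}
So $\chi_I$ is determined by the set of free edges and the integers $\chi_I(v)$ for $v\in V$. These data can be prescribed arbitrarily, subject to $\chi_I(X)=\chi$.

To \emph{cut} $I$ along $Y$ is to replace it by
\[
\gr_Y I:=I_Y\oplus\ker(I\to I_Y).
\]
In terms of line bundles, one normalizes at each free edge of $\delta(Y)$ and twists down by its branch point on $Y^c$. Hence
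\begin{equation}\label{E:cut}
\chi_{\gr_Y I}(Z)=\chi_I(Z)-\nu_I(Y\setminus Z,\,Z\setminus Y).
\end{equation}

The letter $R$ denotes a discrete valuation ring (DVR), with uniformizer $t$ and fraction field $K$. A flat family $\I$ of sheaves on a stable curve over $R$ has special fibre $I$ and generic fibre $I_K$. We extend $R$ and the ground field without comment, and dual graphs are those of geometric fibres. The generic dual graph is a contraction of the special one. We identify a subcurve $Y$ of the generic fibre with its specialization; this preserves biconnectedness and types. The flat limit of the quotient $(I_K)_Y$ surjects onto $I_Y$ with kernel of finite length. Therefore
\begin{equation}\label{E:semicont}
\chi_I(Y)\leq\chi_{I_K}(Y),\quad\text{with equality if and only if that flat limit is }I_Y.
\end{equation}

\section{Good moduli spaces of torsion-free sheaves}\label{S:gms}

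In this section we reduce the existence of a separated good moduli space to a statement about cutting. We start with the results that we quote.

\begin{fact}[{\cite[Thm.~5.4]{AHLH}}]\label{F:AHLH}
Let $\U$ be an algebraic stack of finite type with affine diagonal over a Noetherian scheme $S$, whose stabilizers are tori. Then $\U$ has a good moduli space that is separated and of finite type over $S$ if and only if $\U\to S$ is $\Theta$-reductive and S-complete. That space is proper if and only if $\U\to S$ satisfies the existence part of the valuative criterion, allowing extensions of DVRs.
\end{fact}

\begin{fact}[{\cite[Tag 0CQM]{Sta}}]\label{F:val}
Let $U\to S$ be a separated algebraic space of finite type over a Noetherian scheme, and let $\J\to U$ be a morphism of finite type with dense image. To prove that $U\to S$ is proper, it suffices to check the existence part of the valuative criterion for DVRs, allowing extensions, on $K$-points that come from $\J$.
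\end{fact}

The stack $\TF$ is open in the stack of coherent sheaves on the universal curve. It is therefore locally of finite type with affine diagonal over $\Mbargn$. Good moduli spaces are unique and commute with base change, so both facts can be applied on \'etale charts of $\Mbargn$.

The two conditions in Fact \ref{F:AHLH} ask that maps extend uniquely across the closed point of $[\Spec R[z]/\Gm]$ and of $[\Spec (R[z,w]/(zw-t))/\Gm]$. For the stack of all coherent sheaves, these extensions exist, are unique, and are given by the Rees construction \cite[Sec.~7]{AHLH}. The data of a map defined away from the closed point are as follows.
\begin{enumerate}
\item[($\Theta$)] One is given a family $\I$ over $R$ and a finite decreasing filtration of $I_K$. Let $I':=\gr I_K$, and let $F_i\subseteq I$ be the flat limit of the $i$-th step of the filtration.
\item[(S)] One is given two families $\I,\I'$ on the same curve over $R$, with the same generic fibre and with special fibres $I,I'$. Let $F_i\subseteq I$ be the image of $\I\cap t^i\I'$, and let $F'_i\subseteq I'$ be the image of $t^{-i}\I\cap\I'$. Multiplication by $t^{-i}$ induces $F_i/F_{i+1}\cong F'_i/F'_{i-1}$.
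\end{enumerate}
In both cases the closed point is sent to $\gr I:=\bigoplus_i F_i/F_{i+1}$, which is a specialization of both $I$ and $I'$. So an open substack $\U\subseteq\TF$ of finite type has a separated relative good moduli space if and only if
\begin{equation}\label{E:crit}
I,I'\in\U\ \Longrightarrow\ \gr I\in\U\qquad\text{in both situations ($\Theta$) and (S).}
\end{equation}

We need two elementary lemmas.

\begin{lemma}\label{L:smooth}
Let $I$ be a sheaf on $X$, and let $Y$ be biconnected or equal to $X$. Then $(X,I)$ is the special fibre of a family over a DVR in which exactly the nodes of $\delta(Y)$ persist, $I_K$ is a line bundle, and $\chi_{I_K}(Y)=\chi_I(Y)$. In particular, $\J^\chi_{g,n}$ is dense in $\TF$.
\end{lemma}
\begin{proof}
Write $I=L\otimes\I_N$, where $L$ is a line bundle and $\I_N$ is the ideal of a set $N$ of nodes. Deform $X$ over a complete DVR so that exactly the nodes of $\delta(Y)$ persist, and lift $L$. After a finite extension, each $p\in N$ lies on a section that is generically in the smooth locus. If $p$ lies on $Y$, choose this section inside the deformation of $Y$. Now tensor the lift of $L$ with the ideal of these disjoint sections. On both fibres, the Euler characteristic on $Y$ is $\chi(L|_Y)$ minus the number of points of $N$ on $Y$.
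\end{proof}

\begin{lemma}\label{L:bonds}
For every subcurve $Y$ there are biconnected subcurves $B_1,\dots,B_m$ with $\delta(Y)=\bigsqcup_j\delta(B_j)$. For such a decomposition and any sheaves $I,I'$, we have $\gr_YI\cong\gr_{B_1}\cdots\gr_{B_m}I$ and
\begin{equation}\label{E:bonds}
\chi_I(Y)+\chi_{I'}(Y^c)-\chi=\sum_j\big(\chi_I(B_j)+\chi_{I'}(B_j^c)-\chi\big).
\end{equation}
This remains true if $I$ lives on a specialization of $X$.
\end{lemma}
\begin{proof}
For each connected component $Y_0$ of $Y$, take the complements of the connected components of $Y_0^c$. These are the $B_j$. The claim about $\gr_Y$ holds because cutting is done edge by edge.

By \eqref{E:add}, the function $Z\mapsto\chi_I(Z)-\frac12\nu_I(Z,Z^c)$ is additive. So $Z\mapsto\chi_I(Z)+\chi_{I'}(Z^c)-\chi$ is the sum of a weighted count of $\delta(Z)$ and an additive function that vanishes on $X$. The first summand clearly satisfies \eqref{E:bonds}. So does the second, because $1_Y-\sum_j1_{B_j}$ takes equal values at the two ends of every edge and is therefore constant. Only \eqref{E:add} was used, and it also holds for a sheaf on a specialization of $X$.
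\end{proof}

\begin{definition}\label{D:crit}
Let $\sigma\colon\Dgn\to\ZZ$ be any function. For biconnected $Y$, put $r_I(Y):=\chi_I(Y)-\sigma(Y)$.
\begin{enumerate}[(i)]
\item The sheaf $I$ is \emph{semistable} if $r_I\geq0$, that is, if $I\in\Jbar(\sigma)$.
\item A biconnected $Y$ is \emph{critical} for $I$ if $r_I(Y)=\eps(Y)=0$.
\item An open substack $\U\subseteq\Jbar(\sigma)$ is \emph{closed under cutting} if $\gr_YI\in\U$ whenever $I\in\U$ and $Y$ is critical for $I$.
\end{enumerate}
\end{definition}

Formula \eqref{E:add} gives
\begin{equation}\label{E:slack}
r_I(Y)+r_I(Y^c)+\eps(Y)=\nu_I(Y,Y^c).
\end{equation}

For every $\sigma$, the locus $\Jbar(\sigma)$ is an open substack of finite type. Indeed, any family of finite type can be stratified so that the dual graph and the function $\chi_I$ are constant on strata. So the locus is locally constructible, and by \eqref{E:semicont} it is stable under generization. Next, \eqref{E:bonds} with $I'$ fixed bounds each $\chi_I(v)$ from below for semistable $I$, and \eqref{E:add} then bounds it from above. Since there are finitely many stable graphs, the semistable sheaves form a bounded family.

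\begin{proposition}\label{P:fill}
Let $\sigma$ be any function with $\eps\geq0$, and let $\U\subseteq\Jbar(\sigma)$ be closed under cutting. In situation \textup{($\Theta$)} or \textup{(S)}, if $I\in\U$ and $I'$ is semistable, then $\gr I\in\U$.
\end{proposition}
\begin{proof}
Fix $i$, put $Q:=I/F_{i+1}$, and let $Y=Y_i$ be the subcurve on which $Q$ has rank one. Then $Q$ surjects onto $I_Y$ with kernel of finite length. The sheaf $I'$ has a subsheaf with support $Y$ and Euler characteristic $\chi(Q)$: take $\bigoplus_{j\leq i}\gr_jI_K$ in ($\Theta$), and $F_i'$ in (S). This subsheaf has finite colength in $\ker(I'\to I'_{Y^c})$. Therefore
\[
\chi_I(Y)\leq\chi(Q)\leq\chi-\chi_{I'}(Y^c).
\]
Apply Lemma \ref{L:bonds} on the curve that carries $I'$. It gives
\[
0\geq\chi_I(Y)+\chi_{I'}(Y^c)-\chi=\sum_j\big(r_I(B_j)+r_{I'}(B_j^c)+\eps(B_j)\big).
\]
All terms on the right are non-negative, so all of them vanish. Hence $Q=I_Y$, and each $B_j$ is critical for $I$.

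It follows that $\gr I$ is obtained from $I$ by cutting along the nested subcurves $Y_i$. By Lemma \ref{L:bonds}, it is obtained by a sequence of cuts along subcurves that are critical for $I$. By \eqref{E:cut} a cut never increases $r$, so these subcurves stay critical as long as the sheaf stays semistable. By induction, every sheaf in the sequence lies in $\U$.
\end{proof}

\section{The compactified universal Jacobian of a V-function}\label{S:exist}

This section proves the first half of Theorem \ref{T:A}.

\begin{theorem}\label{T:exist}
If $\sigma$ is a V-function, then $\Jbar(\sigma)$ is a compactified universal Jacobian stack.
\end{theorem}
\begin{proof}
By Lemma \ref{L:cut} below, $\Jbar(\sigma)$ is closed under cutting. By Proposition \ref{P:fill} it satisfies \eqref{E:crit}, so it has a separated relative good moduli space. The image of $\J^\chi_{g,n}$ in this space is dense by Lemma \ref{L:smooth}. Properness now follows from Fact \ref{F:val} and Proposition \ref{P:limit} below.
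\end{proof}

\subsection{Testing semistability on a subgraph}

In this subsection $X$ is fixed, and $\sigma$ may be any function on its biconnected subcurves that satisfies (V1) and (V2). Let $(Y_1,Y_2,Y_3)$ be a triangle with $\nu_I(Y_1,Y_2)=0$. Then
\begin{equation}\label{E:tri}
r_I(Y_3^c)\geq r_I(Y_1)+r_I(Y_2)\qquad\text{and}\qquad r_I(Y_3)\geq r_I(Y_1^c)+r_I(Y_2^c).
\end{equation}
Indeed, by \eqref{E:add} the two differences are $s-\eps(Y_3)$ and $\eps(Y_1)+\eps(Y_2)-s$. Both are non-negative by (V2).

\begin{lemma}\label{L:test}
Let $H\subseteq G$ be a connected spanning subgraph that contains every edge at which $I$ is free. If $r_I(Z)\geq0$ for all $Z$ that are biconnected in $H$, then $I$ is semistable.
\end{lemma}
\begin{proof}
Let $Z$ be biconnected in $G$. We prove $r_I(Z)\geq0$ by induction on the number of edges of $H$ leaving $Z$. We may assume that some $W\in\{Z,Z^c\}$ is disconnected in $H$.

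Since $W$ is connected in $G$, its $H$-components can be grouped into two non-empty sets $Y_1,Y_2$ that are connected in $G$. (Contract the components and remove a leaf from a spanning tree.) No edge of $H$ joins $Y_1$ to $Y_2$. As $H$ is connected, each $Y_i$ is joined to $W^c$ by an edge of $H$. Thus $(Y_1,Y_2,W^c)$ is a triangle with $\nu_I(Y_1,Y_2)=0$, and fewer edges of $H$ leave $Y_i$ than leave $Z$. By induction $r_I(Y_i)\geq0$ and $r_I(Y_i^c)\geq0$. Now \eqref{E:tri} gives $r_I(W)\geq0$ and $r_I(W^c)\geq0$.
\end{proof}

\begin{lemma}\label{L:cut}
If $I$ is semistable and $Y$ is critical for $I$, then $J:=\gr_YI$ is semistable.
\end{lemma}
\begin{proof}
We have $r_J(Y)=0$, so $r_J(Y^c)=0$ by \eqref{E:slack}. Let $H$ be obtained from $G$ by deleting all but one of the edges between $Y$ and $Y^c$. By Lemma \ref{L:test}, it suffices to show $r_J(Z)\geq0$ for every $Z\neq Y^c$ that is biconnected in $H$. By \eqref{E:cut}, we may assume that some edge of $G$ joins $Y\setminus Z$ to $Z\setminus Y$.

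The sets $Z$ and $Z^c$ are connected in $H$, and they cannot both contain the surviving edge. So one of them is contained in $Y$ or in $Y^c$. Since $Y\setminus Z$ and $Z\setminus Y$ are non-empty, there are two cases: $Z^c=Y\sqcup W$ or $Z=Y^c\sqcup W$, with $W\neq\emptyset$. In both cases $W$ is connected, because only one edge of $H$ joins $Y$ to $Y^c$.

In the first case $(Y,W,Z)$ is a triangle, and \eqref{E:tri} and \eqref{E:cut} give
\[
r_J(Z)\geq r_J(Y^c)+r_J(W^c)=r_I(W^c)\geq0.
\]
In the second case $(Y^c,W,Z^c)$ is a triangle, and they give
\[
r_J(Z)\geq r_J(Y^c)+r_J(W)=r_I(W)\geq0.\qedhere
\]
\end{proof}

\subsection{Existence of limits}

\begin{proposition}\label{P:limit}
Let $\sigma$ be a V-function. Let $R$ be complete with algebraically closed residue field, and let $\X/R$ be a stable curve with smooth generic fibre and special fibre $X$. Then every line bundle $L$ of Euler characteristic $\chi$ on $\X_K$ extends to a family whose special fibre is semistable.
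\end{proposition}
\begin{proof}
Fix a vertex $v_0$ of $G$, and increase $\sigma(Y)$ by one for each degenerate $Y\subset X$ containing $v_0$. On a triangle with $v_0\in Y_3$, the number $s$ becomes $s+1-\eps(Y_3)\in\{1,2\}$. So the new function on the biconnected subcurves of $X$ satisfies (V1) and (V2), and its semistability condition is stronger. We may therefore assume that $\eps=1$ on $X$.

Identify $\RR^E$ with the real functions on oriented edges that change sign under reversal. For $a\in\RR^V$ and $e\colon v\to w$, put $(da)_e:=a_w-a_v$. Let $\xi\eta=t^{\ell_e}$ be the local equation of $\X$ at $e$.

\step{I}{The possible limits of $L$.}

Write $L=\cO(D)_K$ for a Weil divisor $D$ on the normal surface $\X$. For $a\in\ZZ^V$, the reflexive sheaf $\I^a:=\cO(D+\sum_v a_vX_v)$ is Cohen--Macaulay. So it is a flat family of sheaves extending $L$.

Consider $e\colon v\to w$, with $\xi$ the coordinate along $X_v$. The local class group at $e$ is $\ZZ/\ell_e$, generated by $X_w\sim-X_v$. Locally, $\operatorname{div}\xi=\ell_eX_w$ and $\cO(-jX_w)=(\xi,t^j)$ for $0<j\leq\ell_e$. Hence, for any $j\in\ZZ$, the sheaf $\cO(jX_w)$ is free at $e$ if and only if $\ell_e\mid j$, and its torsion-free restriction to $X_v$ is generated by $\xi^{-\lfloor j/\ell_e\rfloor}$.

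Choose $u\in\ZZ^E$ such that $D\sim u_eX_w$ locally at each $e\colon v\to w$. Along $X_v$, the sheaves $t^{a_v}\I^a$ and $\I^0$ differ only at the nodes $e\in\delta(v)$, where $u_e$ is replaced by $(u+da)_e$. So there are integers $c_v$, independent of $a$, such that the special fibre $I$ of $\I^a$ satisfies, with $y=u+da$,
\[
I\text{ is free at }e\iff y_e\in\ell_e\ZZ,\qquad\quad \chi_I(v)=c_v+\sum_{e\in\delta(v)}\lfloor y_e/\ell_e\rfloor .
\]
For \emph{every} $y\in\RR^E$ there is a rank-$1$ torsion-free sheaf on $X$ with these invariants. Write $\chi_y$ for its function $\chi_I$, and call $y$ semistable if this sheaf is. When $\chi_y(Y)$ is computed by \eqref{E:add}, each edge inside $Y$ contributes $-1$, whether it is free or not. Hence
\begin{equation}\label{E:floor}
\chi_y(Y)=\chi_0(Y)+\sum_{e\in\delta(Y)}\lfloor y_e/\ell_e\rfloor .
\end{equation}
In particular $\chi_y(X)=\chi_u(X)=\chi$. Every edge is free for $y=0$, so $\chi_0(Y)+\chi_0(Y^c)=\chi+|\delta(Y)|$.

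By \eqref{E:floor}, the semistable points form a closed subset of $\RR^E$. A cycle has zero total flow across each $\delta(Y)$, so this subset is invariant under the lattice
\[
\Lambda:=\{(\ell_ez_e)_e:\ z\in H_1(G,\ZZ)\}.
\]
We must find $a\in\ZZ^V$ such that $u+da$ is semistable.

\step{II}{Each spanning tree $T$ gives a box of semistable points.}

For integers $(m_e)_{e\in T}$, consider
\[
P_T:=\{y:\ y_e=m_e\ell_e\text{ for }e\in T,\ \ 0<y_e<\ell_e\text{ for }e\notin T\},
\]
with respect to a fixed orientation of $G$. On $P_T$ the free edges are those of $T$. The biconnected subsets of $T$ are the two sides $Y_e,Y_e^c$ of each $e\in T$; say $e$ leaves $Y_e$. On $P_T$, the number $\chi_y(Y_e)-m_e$ is a constant that does not depend on any of the chosen integers. Choose $m_e$ so that $\chi_y(Y_e)=\sigma(Y_e)$. Then $\chi_y(Y_e^c)=\sigma(Y_e^c)$ by \eqref{E:slack}. By Lemma \ref{L:test}, every point of $P_T$ is semistable, and hence so is every point of its closure.

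\step{III}{The disjoint union of the boxes $P_T$ injects into the torus $\TT:=\RR^E/(d\RR^V+\Lambda)$.}

Suppose that $y$ and $y'=y+da$ are semistable and that $a$ is not constant. Apply Lemma \ref{L:bonds} to the set where $a$ is maximal. It gives a biconnected $B$ with $y'_e<y_e$ for all $e\in\delta(B)$. For these edges $\lfloor y'_e/\ell_e\rfloor+\lfloor-y_e/\ell_e\rfloor\leq-1$. So \eqref{E:floor} gives
\[
\chi_{y'}(B)+\chi_y(B^c)\leq\chi<\sigma(B)+\sigma(B^c),
\]
a contradiction. Hence points of $P_T$ and $P_{T'}$ with the same image in $\TT$ differ by some $\lambda\in\Lambda$. They then have the same free edges, so $T=T'$. Moreover $\lambda$ vanishes outside $T$, so $\lambda=0$.

\step{IV}{The closed boxes cover $\TT$.}

Let $M$ be a $b\times|E|$ matrix whose rows are a basis of $H_1(G,\ZZ)$. Its kernel is $d\RR^V$. A maximal minor of $M$ is $\pm1$ if its columns form the complement of a spanning tree, and is $0$ otherwise. Thus $M$ identifies $\TT$ with $\RR^b/M\diag(\ell_e)M^{\top}\ZZ^b$, and the Cauchy--Binet formula gives
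\[
\vol\TT=\det\big(M\diag(\ell_e)M^{\top}\big)=\sum_T\prod_{e\notin T}\ell_e=\sum_T\vol(MP_T).
\]
By Step III, the complement of the images of the closed boxes has measure zero. It is open, so it is empty.

In particular, $u+da+\lambda\in\overline{P_T}$ for some $T$, some $a\in\RR^V$ and some $\lambda\in\Lambda$. Then $da$ is integral on $T$, so after subtracting a constant we have $a\in\ZZ^V$. The family $\I^a$ is the required extension.
\end{proof}

\section{Classification of compactified universal Jacobians}\label{S:class}

We now prove the converse of Theorem \ref{T:exist}.

\begin{theorem}\label{T:class}
Let $\U\subseteq\TF$ be a compactified universal Jacobian stack. Then
\begin{equation}\label{E:min}
\sigma(x):=\min\{\chi_I(Y):\ (X,I)\in\U,\ Y\subset X\text{ biconnected of type }x\}
\end{equation}
is a V-function, and $\U=\Jbar(\sigma)$.
\end{theorem}
\begin{proof}
By Fact \ref{F:AHLH}, the stack $\U$ satisfies \eqref{E:crit} and the existence part of the valuative criterion.

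\step{I}{Every sheaf $I'$ on a stable curve occurs in situation \textup{(S)} together with some $I\in\U$.}

By Lemma \ref{L:smooth}, $\U$ meets $\J^\chi_{g,n}$. So the good moduli space of $\U|_{\Mgn}$ is a non-empty open part of the relative Picard scheme of degree $\chi+g-1$. That Picard scheme is irreducible and separated over $\Mgn$. The open part is proper over $\Mgn$, so it is everything, and $\U\supseteq\J^\chi_{g,n}$. Now smooth $I'$ by Lemma \ref{L:smooth} and apply the valuative criterion to the generic fibre.

In particular, the set in \eqref{E:min} is non-empty. It is finite because $\U$ is quasi-compact. So $\sigma$ is well defined, and $\U\subseteq\Jbar(\sigma)$ by construction.

\step{II}{For every type $x$ we have $\eps(x)\geq0$. If $\eps(x)=0$, then $\U$ contains a sheaf $J=J_Y\oplus J_{Y^c}$ with $r_J(Y)=0$, on a curve with two smooth components $Y,Y^c$ of types $x,x^c$.}

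Let $\cP_x$ be the stack of line bundles $L$ on such curves with $\chi(L)=\chi$ and $r_L(Y)=0$. It is irreducible, because the curves form an irreducible family and the bidegree is fixed. By \eqref{E:min} and Lemma \ref{L:smooth}, the open substack $\U$ contains a point of $\cP_x$, hence its generic point. The same holds for $x^c$. So on the geometric generic curve $X=Y\cup Y^c$ of this kind, $\U$ contains the general line bundle with $r(Y)=0$ and the general line bundle with $r(Y^c)=0$.

Suppose that $\eps(x)\leq0$. Put $N:=1-\eps(x)$ and $e:=|\delta(Y)|$. Take a smoothing of $X$ with local equation $\xi\eta=t$ at one node and $\xi\eta=t^N$ at the others. On it the divisor $NY^c$ is Cartier, of degree $N+(e-1)=e-\eps(x)$ on $Y$. Let $\cL$ extend a line bundle $L$ with $r_L(Y)=0$, and let $L'$ be the special fibre of $\cL(NY^c)$. By \eqref{E:slack} we have $r_L(Y^c)=e-\eps(x)$, so $r_{L'}(Y^c)=0$. The map $L\mapsto L'$ is a translation. So for general $L$, both $L$ and $L'$ lie in $\U$.

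By \eqref{E:crit} in situation (S), they have a common specialization $J\in\U$ on $X$. By \eqref{E:semicont} and semistability, $r_J(Y)=r_J(Y^c)=0$. Then \eqref{E:slack} reads $\eps(x)=\nu_J(Y,Y^c)\geq0$. Hence $\eps(x)=0$ and $J$ splits.

\step{III}{$\U$ is closed under cutting.}

Let $I\in\U$, and let $Y$ be critical for $I$, of type $x$. The sheaf $J$ of Step II equals $\gr_YL$ for some $L\in\cP_x$. Since $\gr_Y\colon\cP_x\to\TF$ is a morphism and $\U$ is open, $\gr_Y$ sends the generic point of $\cP_x$ into $\U$.

By Lemma \ref{L:smooth}, we can reach $I$ from that generic point by two specializations over DVRs, the first of them inside $\cP_x$, along which the Euler characteristic on $Y$ is constant. All the fibres are generizations of $I$, so they lie in $\U$. Apply ($\Theta$) to each specialization in turn, with the two-step filtration that defines $\gr_Y$. By \eqref{E:semicont}, the limit filtration is the one that defines $\gr_Y$ on the special fibre. Two applications of \eqref{E:crit} therefore give $\gr_YI\in\U$.

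\step{IV}{$\U=\Jbar(\sigma)$.}

Let $I'$ be semistable, and choose $I\in\U$ as in Step I. By Steps II and III, Proposition \ref{P:fill} applies and gives $\gr I\in\U$. Since $I'$ specializes to $\gr I$ and $\U$ is open, $I'\in\U$.

\step{V}{Let $X$ have $q\in\{2,3\}$ smooth components $Y_i$ that meet pairwise. Put $\eps_i:=\eps(Y_i)$ and $s:=\sum_i\sigma(Y_i)-\chi$. Then}
\begin{equation}\label{E:range}
\sum_i\eps_i-q<s<q .
\end{equation}

Take any integers $m_i$ with sum $\chi$. Let $I'=\bigoplus_iL_i$, where $L_i$ is a line bundle on $Y_i$ with $\chi(L_i)=m_i$, and choose $I\in\U$ as in Step I. Rescaling the identification of the generic fibres by powers of $t$ gives non-zero maps $I\to I'$ and $I'\to I$. The first induces an injection $I_{Y_i}\to L_i$ for some $i$. The second induces an injection $L_j\to\ker(I\to I_{Y_j^c})$ for some $j$. Hence
\[
m_i\geq\sigma(Y_i)\ \text{ for some }i,\qquad m_j\leq\chi-\sigma(Y_j^c)=\sigma(Y_j)-\eps_j\ \text{ for some }j.
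\]
This holds for every choice of the $m_i$. So $\sum_i(\sigma(Y_i)-1)<\chi<\sum_i(\sigma(Y_i)-\eps_i+1)$, which is \eqref{E:range}.

For $q=2$ we have $s=\eps_1$, so $\eps\leq1$. Together with Step II, this proves (V1).

\step{VI}{$\sigma$ satisfies \textup{(V2)}.}

After smoothing the nodes inside its three members, any triangle is realized by a curve as in Step V with $q=3$. Number the components so that $\eps_2=\eps_3$. Consider the sheaves $I$ that are free at exactly two nodes, one joining $Y_1$ to $Y_2$ and one joining $Y_1$ to $Y_3$. By \eqref{E:add}, the numbers $r_i:=r_I(Y_i)$ can be any integers with sum $2-s$. By \eqref{E:slack}, $I$ is semistable exactly when
\[
0\leq r_1\leq2-\eps_1,\qquad 0\leq r_2\leq1-\eps_2,\qquad 0\leq r_3\leq1-\eps_3 .
\]
Inequality \eqref{E:range} says that $0\leq2-s\leq4-\sum_i\eps_i$. So a semistable $I$ of this form exists. By Steps III and IV, cutting along critical subcurves keeps it semistable.

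Observe also that if some semistable sheaf $J$ is free at no node, then \eqref{E:slack} forces $\eps_i=r_J(Y_i)=0$ for all $i$, and so $s=0$. There are now three cases.
\begin{itemize}
\item If $\eps_1=\eps_2=\eps_3=1$, then \eqref{E:range} gives $s\in\{1,2\}$.
\item If $\eps_1=0$ and $\eps_2=\eps_3=1$, then $r_1=2-s$. If $r_1$ were $0$ or $2$, then $Y_1$ or $Y_1^c$ would be critical. Cutting along it would give a semistable sheaf that is free at no node, contradicting $\eps_2=1$. So $s=1$.
\item If $\eps_2=\eps_3=0$, then by \eqref{E:slack} one of $Y_2,Y_2^c$ is critical. After cutting along it, one of $Y_3,Y_3^c$ is critical. Cutting again gives a semistable sheaf that is free at no node. So $\eps_1=0$ and $s=0$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
The map $\sigma\mapsto\Jbar(\sigma)$ is well defined by Theorem \ref{T:exist} and surjective by Theorem \ref{T:class}. It clearly reverses the order.

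Let $\sigma$ be a V-function, and let $X=Y\cup Y^c$ have two smooth components, with $Y$ of type $x$. A sheaf with $r_I(Y)=0$ that is free at exactly one node is semistable, by \eqref{E:slack} and (V1). So formula \eqref{E:min} recovers $\sigma$ from $\Jbar(\sigma)$. Therefore $\Jbar(\sigma_1)\subseteq\Jbar(\sigma_2)$ implies $\sigma_1\geq\sigma_2$, and the map is an anti-isomorphism.

If $x$ is degenerate, the direct sum of line bundles on $Y$ and $Y^c$ with Euler characteristics $\sigma(x)$ and $\sigma(x^c)$ is semistable. Its automorphism group is $\Gm^2$, so $\Jbar(\sigma)$ is not fine. Conversely, let $\sigma$ be general and let $I$ be semistable on any stable curve. By \eqref{E:slack}, $\delta(B)$ contains a free edge for every biconnected $B$. By Lemma \ref{L:bonds}, the free edges then form a connected spanning subgraph, so $\Aut(I)=\Gm$. The $\Gm$-rigidification of $\Jbar(\sigma)$ is thus representable over $\Mbargn$. It is therefore the relative good moduli space, and $\Jbar(\sigma)$ is fine.
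\end{proof}

\end{document}
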